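# A two-sided Macaulay inequality and maximal rank for general forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound for the dimension of the product of two arbitrary spaces of forms, and use it to obtain exact ranks where the stationarity lemma of Blomenhofer and Casarotti leaves an interval undecided. For general matrices of forms, the threshold of Coskun, Huizenga and Smith is replaced by one that is optimal up to a small factor in the Koszul degree. For $n,d\ge3$, apart from eight pairs $(n,d)$, we determine the dimension of the square of a general space of $d$-forms in $n$ variables. We also show that the generic number of squares is at most twice the parameter count, rounded up.

## 1. Introduction

Products of general forms tend to be as independent as their number allows. Write $S_j$ for the space of $j$-forms in $n$ variables and $s_j=\binom{n+j-1}{j}$ for its dimension. We consider three instances of this expectation.

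The first concerns a general matrix of forms, viewed as a linear map
$$S_{e_1}\oplus\dots\oplus S_{e_r}\longrightarrow S_{t_1}\oplus\dots\oplus S_{t_p}.\tag{1}$$
For $p=1$, its rank is the subject of Fröberg's conjecture [F]; see [HL, N, BDL] for partial results. For arbitrary $p$, the rank governs the cohomology of general kernel bundles [CHS]. Koszul relations show that it is not always maximal.

The second concerns the subalgebra generated by a general $u$-dimensional space $U\subseteq S_d$, studied by Boij and Conca [BoC]. Here one expects
$$\dim U^2=\min\left\{\tbinom{u+1}{2},\,s_{2d}\right\}.\tag{2}$$
Equivalently, a general projection of the Veronese variety should lie on the expected number of quadrics. Boij and Conca found that (2) fails for eight quadrics in four variables.

The third is the decomposition of a general $2d$-form as a sum of squares, a case of the Waring problem of Fröberg, Ottaviani and Shapiro [FOS].

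Blomenhofer and Casarotti [BC], extending arguments of Ådlandsvik and Nenashev [N], gave a general tool for such questions. Take general members of an equivariant family of $s$-dimensional subspaces of an irreducible module of dimension $N$. Then $m$ of them are independent if $m\le N/s-s$, and they span if $m\ge N/s+s$. For products of forms, $N$ is often much smaller than $s^2$, and the undecided interval then contains all the interesting values of $m$.

### 1.1. Contributions

The *density* of a subspace $A\subseteq S_e$ is $\rho(A)=\dim A/s_e$. Macaulay's theorem bounds the size of $A\cdot S_d$ from below. Our main result allows both factors to be proper subspaces.

**Theorem 1.1.** *Let $n\ge2$ and $e,d\ge0$, with $e+n\ge3$. If $A\subseteq S_e$ and $B\subseteq S_d$ have densities $\mu$ and $\nu$, then*
$$\rho(AB)\ \ge\ \frac{(e+d+n-2)\,\mu\nu}{e+n-2+d\mu}.$$

Section 4 draws the following consequences.

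**Theorem 1.2.** *Let $n\ge3$.*

1. *Put $e=\max e_i$ and $t=\min t_j$, and assume $d=t-e\ge1$. A general map (1) has maximal rank if its source or its target has dimension at least*
$$\frac{t+n-2}{d}\cdot\frac{s_es_t}{s_d}.$$
2. *Formula (2) holds whenever $2u<s_d$. For $d\ge3$ it holds for all $u$, except possibly for eight pairs $(n,d)$.*
3. *A general form of degree $2d$ is a sum of $\left\lceil\frac{3d+2n-4}{2d+n-2}\cdot\frac{s_{2d}}{s_d}\right\rceil$ squares.*

We do not settle Fröberg's conjecture or the exact generic number of squares. Section 4.4 explains where the method stops.

### 1.2. Organization

Section 2 reduces rank statements to lower bounds for products. Theorem 1.1 is proved in Section 3. Section 4 contains the applications and compares them with earlier bounds.

### 1.3. Techniques and credits

Hochster and Laksov [HL], and later [BDL] and [CHS], stratify an incidence variety by the span of the entries of a syzygy. In [BDL] and [CHS] the strata are then estimated by Macaulay's theorem. We stratify instead by the rank of a functional on the cokernel. The tangent spaces to these strata are controlled by a product of two kernels, as is classical for catalecticant varieties [IK]. This is why a two-sided inequality is needed.

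The compressions in Section 3 are standard in the theory of sumsets [BL, GG]. The proof of Proposition 3.2 follows the usual inductive proof of Harris's correlation inequality.

## 2. Preliminaries

The ground field is algebraically closed. Its characteristic is arbitrary, except that we exclude characteristic two in statements about squares. For spaces of forms $A$ and $B$, we write $AB$ for the span of all products.

Let $P$ be an affine space parametrizing subspaces $T_x$ of a vector space $\mathcal L$, each spanned by vectors that depend polynomially on $x$. For $F\in\mathcal L^\vee$, put
$$P_F=\{x\in P\mid F(T_x)=0\}.$$

**Lemma 2.1.** *Suppose that $\mathcal L^\vee$ is a finite union of locally closed sets $Z$ such that $\dim Z-\operatorname{codim}P_F\le\delta$ for all $F\in Z$. Then $T_x$ has codimension at most $\delta$ for general $x$.*

*Proof.* Projecting to $\mathcal L^\vee$ shows that $\{(x,F)\mid F(T_x)=0\}$ has dimension at most $\dim P+\delta$. Its fiber over $x$ is $T_x^\perp$. ∎

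Given a bilinear multiplication $X\times Y\to\mathcal L$, each $F\in\mathcal L^\vee$ defines a pairing $(a,b)\mapsto F(ab)$.

**Lemma 2.2.** *Let $Z\subseteq\mathcal L^\vee$ be a locally closed set on which this pairing has constant rank. If $A\subseteq X$ and $B\subseteq Y$ are its kernels at $F\in Z$, then*
$$\dim_FZ\le\dim\mathcal L-\dim AB.$$

*Proof.* At a matrix of rank $c$, the Zariski tangent space to the matrices of rank at most $c$ consists of the pairings that vanish on the product of the two kernels. Hence $T_FZ\subseteq(AB)^\perp$. ∎

## 3. The product inequality

In the next two statements, the variables may be divided into several blocks. Subspaces then consist of forms of one multidegree, and densities are taken within that multidegree. A set of monomials is *strongly stable* if it is closed under replacing a factor $x_j$ by a variable $x_i$ of the same block with $i<j$.

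**Lemma 3.1.** *For any spaces $A,B$, there are strongly stable sets of monomials $A',B'$, of the same degrees, with $|A'|=\dim A$, $|B'|=\dim B$ and $|A'B'|\le\dim AB$.*

*Proof.* By passing to initial monomials, we may assume that $A$ and $B$ are sets of monomials. Fix $i<j$ in one block. Call a *line* the set of all monomials of a given multidegree with prescribed exponents outside $x_i,x_j$. On each line, replace the elements of $A$ by equally many monomials with the highest powers of $x_i$. Do the same for $B$.

The product of two lines is a line. Nonempty subsets of two lines, of sizes $a$ and $b$, have at least $a+b-1$ products. After the replacement, their products are exactly the top $a+b-1$ monomials. Thus the size of $AB$ does not increase on any line.

Each nontrivial replacement lowers the total sum of the indices of all variables occurring, counted with multiplicity. The process therefore ends with strongly stable sets. ∎

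Let $x$ be a variable in a block of size $q+1\ge2$, in which the monomial sets $A,B$ have degrees $e,d$. Write
$$A=A_0\sqcup xA_1,\qquad B=B_0\sqcup xB_1,$$
where $A_0,B_0$ do not involve $x$. Let $\mu_i,\nu_i$ be the densities of $A_i,B_i$, those of $A_0,B_0$ being taken in the ring without $x$. Counting monomials gives
$$(e+q)\mu=q\mu_0+e\mu_1,\qquad(d+q)\nu=q\nu_0+d\nu_1.\tag{3}$$
Since $AB$ contains $A_0B_0\sqcup x(A_1B\cup AB_1)$, we also have
$$(e+d+q)\,\rho(AB)\ge q\,\rho(A_0B_0)+(e+d)\max\{\rho(A_1B),\rho(AB_1)\}.\tag{4}$$
If $e=0$ or $d=0$, the terms involving $A_1$ or $B_1$, respectively, are read as zero.

**Proposition 3.2.** *For any number of blocks, $\rho(AB)\ge\rho(A)\rho(B)$.*

*Proof.* We induct on the number of variables plus the total degrees. The claim is trivial if every block has one variable. Otherwise, take $A,B$ strongly stable and let $x$ be the last variable of a larger block. By (3), (4) and induction,
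$$(e+d+q)\rho(AB)\ge q\mu_0\nu_0+e\mu_1\nu+d\mu\nu_1=(e+d+q)\mu\nu+q(\mu_0-\mu)(\nu_0-\nu).$$
The last term vanishes if $e=0$ or $d=0$. Otherwise, note that $A$ contains the product of $A_1$ with every variable of the block. Induction gives $\mu\ge\mu_1$, so $\mu_0\ge\mu$. Likewise $\nu_0\ge\nu$. ∎

This proof replaces the maximum in (4) by an average. To obtain Theorem 1.1, we keep the maximum and choose between splitting off the first and the last variable. The computation behind that choice is the following lemma.

**Lemma 3.3.** *Let $e,d\ge1$, $q\ge2$, $0<\mu<1$ and $\mu_0,\mu_1\in[0,1]$, with $(e+q)\mu=q\mu_0+e\mu_1$. Put*
$$k=e+q-2,\quad\tau=k+d,\quad c=1/\mu,\quad\xi=c-1,\quad c_i=1/\mu_i\in[1,\infty],$$
$$H=(k+1)c+d,\qquad H_i=kc_i+d.$$
*Write the larger of $c_0,c_1$ as $c+\alpha$ and the smaller as $c-\beta$. Assume one of the following:*

* *(I) $(k+1)\xi\ge1$ and $\mu_0+\mu_1\le2\mu$; moreover $\alpha\ge\xi/k$ if $\xi>1$.*
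* *(II) $(k+1)\xi\le1$ and $\mu_0+\mu_1\ge2\mu$.*

*Then*
$$\Psi:=\frac{d+q}{H_0}+\frac{e+d}{H_1}-\frac{d(H-1)}{H_0H_1}\ \ge\ \frac{(\tau+1)(\tau+2)}{\tau H}.$$

*Proof.* Note that $0\le\beta\le\xi$. Since $\Psi$ is continuous in $\mu_0,\mu_1$, we may move both slightly towards $\mu$ and assume $\alpha<\infty$.

Put $Q=kc+d$. The hypothesis on $\mu$ reads $qc_1+ec_0=(k+2)c_0c_1/c$. Together with $c_0+c_1=2c+\alpha-\beta$ and $c_0c_1=c^2+c(\alpha-\beta)-\alpha\beta$, it gives
$$\begin{aligned}
H_0H_1&=Q^2+kQ(\alpha-\beta)-k^2\alpha\beta,\\
H_0H_1\Psi&=(\tau+2)\big(Q+k(\alpha-\beta)\big)-d\xi-k(k+2)\alpha\beta/c,\\
\tau H&=(\tau+1)Q+d\xi.
\end{aligned}$$
Multiplying out, we find $H_0H_1\big(\tau H\Psi-(\tau+1)(\tau+2)\big)=d\xi\,D(\alpha,\beta)$, where
$$D(\alpha,\beta)=Q-d\xi+k(\tau+2)(\alpha-\beta)+k\alpha\beta\left(\frac{(k+2)\tau}{c}-\frac{2(\tau+1)}{\xi}\right).$$
We show that $D\ge0$, treating $\alpha$ and $\beta$ as independent variables. The function $D$ is affine in $\beta$, and
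$$D(\alpha,0)=Q-d\xi+k(\tau+2)\alpha,\qquad D(\alpha,\xi)=\tau\big((k+1)\xi-1\big)\Big(\frac{k\alpha}{c}-1\Big).\tag{5}$$
The first value is nonnegative if $\xi\le1$ or $\alpha\ge\xi/k$, hence under either hypothesis.

*Case (II).* We have $1/(c+\alpha)\ge2/c-1$. Therefore $\alpha\le c\xi/(1-\xi)\le c/k$, and both values in (5) are nonnegative.

*Case (I), $\alpha\ge c/k$.* Again both values in (5) are nonnegative, so $D(\alpha,\beta)\ge0$ for all $\beta\in[0,\xi]$.

*Case (I), $\alpha<c/k$.* Here $\alpha\in[\alpha_0,c/k]$, where $\alpha_0=0$ if $\xi\le1$ and $\alpha_0=\xi/k$ otherwise. The condition $\mu_0+\mu_1\le2\mu$ says that
$$\beta\le b(\alpha):=\frac{\alpha c}{c+2\alpha}.$$
It therefore suffices to treat $\beta=b(\alpha)$. Since $\alpha-b(\alpha)=2\alpha b(\alpha)/c$, we get
$$D(\alpha,b(\alpha))=Q-d\xi+\frac{k\alpha b(\alpha)}{c\xi}\,\Gamma,\qquad\Gamma=\big((k+2)\tau+2\big)\xi-2(\tau+1).$$
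This is monotone in $\alpha$, so only the endpoints need checking.

At $\alpha=c/k$ we have $b(\alpha)=c/(k+2)\le\xi$, which the previous case covers. If $\xi\le1$, the value at $\alpha_0$ is $Q-d\xi\ge0$. If $\xi>1$, then $\Gamma\ge\tau((k+2)\xi-2)$, and the value at $\alpha_0$ is at least
$$Q-d\xi+\tau\,\frac{\xi\big((k+2)\xi-2\big)}{(k+2)\xi+k}\ \ge\ Q-d\xi+\tau(\xi-1)\ \ge\ Q-d\ >0.\qquad∎$$

**Proof of Theorem 1.1.** We induct on $n+e+d$ and take $A,B$ strongly stable. If $\mu\in\{0,1\}$, $\nu=0$ or $d=0$, the claim is Proposition 3.2. So assume $0<\mu<1$, $\nu>0$ and $e,d\ge1$, and put $t=e+d$.

*Two variables.* Let $n=2$, $a=|A|$ and $b=|B|\le d+1$. Then $|AB|\ge a+b-1\ge b(a+d)/(d+1)$, so $\rho(AB)\ge\nu(a+d)/(t+1)$. The claim follows from
$$(a+d)\big(e(e+1)+da\big)-t(t+1)a=d(a-e)(a-e-1)\ge0.$$

From now on $q=n-1\ge2$, and we use the notation of Lemma 3.3.

*The two splittings.* For $x=x_n$, strong stability gives $A_1S_1\subseteq A$. The theorem in degrees $(e-1,1)$ yields $(k+1)c\le kc_1+1$, that is,
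$$c_1\ge c+\xi/k.\tag{6}$$
Thus $\mu_1<\mu<\mu_0$. Also $B_1S_1\subseteq B$, so $\nu_1\le\nu$.

For $x=x_1$, the complements satisfy $A_1^{\,\mathrm c}S_1\subseteq A^{\mathrm c}$. The same case of the theorem, applied to the complements, yields $(k+1)(c_1-1)\le k\xi$, that is,
$$c_1\le c-\xi/(k+1).\tag{7}$$
Thus $\mu_0<\mu<\mu_1$. Both (6) and (7) are trivially true when the set being multiplied by $S_1$ is empty.

*Choice of the variable.* By (3),
$$(e+q)(\mu_0+\mu_1-2\mu)=(e-q)(\mu_0-\mu_1).\tag{8}$$
The two splittings give opposite signs of $\mu_0-\mu_1$. We can therefore choose $x\in\{x_1,x_n\}$ so that $\mu_0+\mu_1\le2\mu$ if $(k+1)\xi\ge1$, and $\mu_0+\mu_1\ge2\mu$ otherwise.

If $\xi>1$, Lemma 3.3 also requires $\alpha\ge\xi/k$. For $x=x_n$ this is (6). For $x=x_1$, combine $\beta\le\alpha c/(c+2\alpha)$ with (7) to get
$$\frac1\alpha\le\frac1\beta-\frac2c\le\frac{k+1}{\xi}-\frac2c\le\frac k\xi.$$
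So the lemma applies.

*The inductive step.* By induction, the densities of $A_0B_0$, $A_1B$ and $AB_1$ are at least $\tau\nu_0/H_0$, $\tau\nu/H_1$ and $\tau\nu_1/(H-1)$, respectively. Put $y=\nu_1/\nu$. Then (3) and (4) give
$$(\tau+2)\rho(AB)\ge\tau\nu\,\Phi(y),\qquad\Phi(y)=\frac{d+q-dy}{H_0}+t\max\Big\{\frac1{H_1},\frac y{H-1}\Big\}.$$
The desired bound is $\rho(AB)\ge(\tau+1)\nu/H$. It thus suffices to show
$$\Phi(y)\ge\frac{(\tau+1)(\tau+2)}{\tau H}.\tag{9}$$
At $y_*=(H-1)/H_1$ we have $\Phi(y_*)=\Psi$, and $\Phi$ is nonincreasing to the left of $y_*$. Lemma 3.3 therefore proves (9) for $y\le y_*$. Suppose that $y>y_*$.

If $x=x_1$, then $H-1-H_0=\xi-k\alpha\le1$. Hence $d(H-1)\le dH_0+d\le tH_0$. So $\Phi$ is nondecreasing to the right of $y_*$, and (9) follows.

If $x=x_n$, then $y\le1$. Define $c_1'$ by $kc_1'+d=(H-1)/y$, and $c_0'$ by $(e+q)\mu=q/c_0'+e/c_1'$. Then
$$c+\xi/k\le c_1'<c_1,\qquad c_0\le c_0'<c.$$
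By (8), the pair $(c_0',c_1')$ again satisfies the hypotheses of Lemma 3.3. Its value of $\Psi$ is
$$\frac{d+q-dy}{kc_0'+d}+\frac{ty}{H-1}\ \le\ \Phi(y).$$
This proves (9) in the last case. ∎

**Remark 3.4.** Equality holds for all $n$ and $d$ when $e=1$ and $A,B$ consist of all forms in $x_1,\dots,x_{n-1}$. For $B=S_d$, the theorem is a quantitative form of the density statement that [CHS, Lemma 2.3] deduces from Macaulay's theorem.

**Corollary 3.5.** *Let $Z_c$ be the set of $F\in S_{e+d}^\vee$ whose pairing on $S_e\times S_d$ has rank $c$. If $Z_c$ is nonempty, then*
$$\frac{\operatorname{codim}Z_c}{s_{e+d}}\ \ge\ \frac{(1-c/s_e)(1-c/s_d)}{1-g\,c/s_e},\qquad g=\frac d{e+d+n-2}.$$
*For multihomogeneous forms, the same bound holds with $g=0$.*

*Proof.* Both kernels have codimension $c$. Apply Lemma 2.2, followed by Theorem 1.1 or Proposition 3.2. ∎

## 4. Applications

### 4.1. Matrices of forms

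**Notation.** Let $n\ge3$, and let $M$ and $N$ be the dimensions of the source and the target of (1). Put $e=\max e_i$ and $t=\min t_j$, and assume $d=t-e\ge1$.

**Theorem 4.1.** *A general map (1) has maximal rank if*
$$\max\{M,N\}\ \ge\ \frac{t+n-2}{d}\cdot\frac{s_es_t}{s_d}.$$

*Proof.* Put $L=\max\{M,N\}$ and $g=d/(t+n-2)$. The hypothesis says that $s_es_t/s_d\le gL$.

The $i$-th column of the matrix ranges over $Y_i=\bigoplus_jS_{t_j-e_i}$. A functional $F$ on the target defines a pairing on $S_{e_i}\times Y_i$, of some rank $c_i$. It annihilates the image of (1) exactly when each column lies in the corresponding right kernel. Hence $\operatorname{codim}P_F=\sum c_i$.

Let $Z$ be a stratum on which all $c_i$ are constant. Choose $i$ so that $w=c_i/s_{e_i}$ is minimal. Then $\sum_l c_l\ge wM$. For $F\in Z$, let $A\subseteq S_{e_i}$ and $B\subseteq Y_i$ be the kernels, so that $\rho(A)=1-w$.

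Let $B_j\subseteq S_{t_j-e_i}$ consist of the $j$-th coordinates of those elements of $B$ whose earlier coordinates vanish. Then
$$\sum_j\operatorname{codim}B_j=c_i,\qquad\dim AB\ge\sum_j\dim AB_j.$$
Since $(t_j-e_i)/(t_j+n-2)\ge g$, Theorem 1.1 gives
$$\rho(AB_j)\ge\varphi\,\rho(B_j),\qquad\varphi=\frac{1-w}{1-gw}\le1.$$
The sequence $(s_m)$ is increasing and log-concave, so $s_{t_j}/s_{t_j-e_i}\le s_t/s_d$. Consequently
$$\dim AB\ \ge\ \varphi\,(N-c_is_t/s_d)\ \ge\ \varphi\,(N-gwL).$$
Lemma 2.2 now yields
$$\dim Z\le(1-\varphi)N+\varphi gwL\le L\big(1-\varphi(1-gw)\big)=wL.$$
Thus $\dim Z-\operatorname{codim}P_F\le w(L-M)\le\max\{0,N-M\}$, and Lemma 2.1 finishes the proof. ∎

**Corollary 4.2.** *Let $C$ be the cokernel of a general $p\times r$ matrix of $d$-forms, with $r>p$. Let $e\ge0$ be minimal with $rs_e\ge ps_{e+d}$. If*
$$p\ \ge\ \frac{e+d+n-2}{d}\cdot\frac{s_e}{s_d},$$
*then the Hilbert series of $C$ is $(p-rz^d)/(1-z)^n$, truncated at its first nonpositive coefficient.*

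*Proof.* The bound on $p$ increases with $e$, so Theorem 4.1 applies in all degrees from $d$ to $e+d$. In particular $C_{e+d}=0$. As $C$ is generated in degree zero, it also vanishes in all higher degrees. ∎

**Remark 4.3.** Coskun, Huizenga and Smith [CHS, Theorem 2.6] prove maximal rank once $\max\{M,N\}$ reaches an explicit number, which is at least $\frac14s_e^3s_t$. Theorem 4.1 replaces the factor $s_e^2/4$ in that number by $(t+n-2)/(ds_d)$.

For $e=d$, their threshold is $\frac14s_d^3s_{2d}$ and ours is $(2+\frac{n-2}{d})s_{2d}$. The factor $2+\frac{n-2}d$ cannot be lowered to $1$. Indeed, a map $S_d^{\oplus2}\to S_{2d}$ has $\max\{M,N\}=s_{2d}$, and it is never injective because of the Koszul relation.

### 4.2. Squares and products of general subspaces

The next theorem also holds for multihomogeneous forms, with $d$ and $e$ read as multidegrees. It therefore covers general projections of all Segre–Veronese varieties.

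**Theorem 4.4.**

1. *If $U\subseteq S_d$ is general of dimension $u$ and $2u<s_d$, then $\dim U^2=\min\{\binom{u+1}2,s_{2d}\}$.*
2. *If $U\subseteq S_e$ and $V\subseteq S_d$ are general of dimensions $a,b\le\frac12\min\{s_e,s_d\}$, then $\dim UV=\min\{ab,s_{e+d}\}$.*

*Proof.* We parametrize the subspaces by spanning tuples. In (1) put $e=d$ and $M=\binom{u+1}2$, and in (2) put $M=ab$. Let $N=s_{e+d}$ and $s=\min\{s_e,s_d\}$.

For $F\in Z_c$, put $w=1-(1-c/s)^2$. Corollary 3.5 gives $\dim Z_c\le wN$. By Lemma 2.1, it suffices to show that $\operatorname{codim}P_F\ge wM$. To compute this codimension, we may pass to the quotients by the kernels of $F$, which have dimension $c$.

(1) The $u$-tuples spanning an isotropic subspace of dimension $j\le\min\{u,c/2\}$ have codimension
$$\kappa(j)=(u-j)(c-j)+\tbinom{j+1}2.$$
This decreases as $j$ runs through its range. If $c\ge2u$, then $\kappa(j)\ge\kappa(u)=M$. If $c<2u$, then $\kappa$ decreases on the whole real interval $[0,c/2]$. With $i=u-c/2$ we obtain
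$$1-\frac{\kappa(j)}M\ \le\ \frac{i(i+1)}{u(u+1)}\ \le\ \Big(\frac{2i+1}{2u+1}\Big)^2=\Big(1-\frac c{2u+1}\Big)^2\le1-w.$$

(2) The pairs of tuples in $P_F$ whose first tuple has rank $j$ have codimension
$$(a-j)(c-j)+bj=ab-(a-j)(b-c+j).$$
If $b-c+j\le0$, this is at least $M$. Otherwise, the inequality between the arithmetic and geometric means gives
$$\frac{(a-j)(b-c+j)}{ab}\le\Big(1-\frac{2j}s\Big)\Big(1-\frac{2(c-j)}s\Big)\le1-w.\qquad∎$$

**Corollary 4.5.** *Let $n,d\ge3$, and suppose that $(n,d)$ is none of*
$$(3,3),\ (3,4),\ (3,5),\ (4,3),\ (4,4),\ (5,3),\ (6,3),\ (7,3).$$
*Then (2) holds for every $u\le s_d$. If $\binom{u+1}2\ge s_{2d}$, then $U^j=S_{jd}$ for all $j\ge2$.*

*Proof.* Suppose that $8s_{2d}\le s_d(s_d-2)$. Then Theorem 4.4 gives $U^2=S_{2d}$ already for $u=\lfloor(s_d-1)/2\rfloor$, hence for all larger $u$.

This inequality holds for $(n,d)=(3,6),(4,5),(5,4),(8,3)$, where $(s_d,s_{2d})$ equals $(28,91)$, $(56,286)$, $(70,495)$ and $(120,1716)$. It persists when $n$ or $d$ grows, because $s_d$ increases and
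$$\frac{s_{2d}}{s_d^2}=\prod_{j=1}^{n-1}\frac{j(2d+j)}{(d+j)^2}$$
decreases. Finally, $U^2=S_{2d}$ implies $US_m=S_{m+d}$ for all $m\ge d$, which gives the last claim by induction. ∎

**Remark 4.6.** We do not claim that the eight pairs are exceptions; the bound simply does not reach them. Some restriction is necessary for $d=2$, by the example of Boij and Conca.

### 4.3. Sums of squares

**Theorem 4.7.** *Let $n\ge2$, $d\ge1$ and $V=\{f^2\mid f\in S_d\}$. The $m$-th secant variety of $V$ equals $S_{2d}$ as soon as*
$$m\ \ge\ \frac{3d+2n-4}{2d+n-2}\cdot\frac{s_{2d}}{s_d}.$$

*Proof.* Put $g=d/(2d+n-2)$, so that the first factor is $2-g$. For $w\in[0,1]$ we have
$$\frac{(1-w)^2}{1-gw}\ge1-(2-g)w.$$
Corollary 3.5 therefore gives $\dim Z_c\le(2-g)\,c\,s_{2d}/s_d\le mc$.

The tuples $(f_1,\dots,f_m)$ with $F(f_iS_d)=0$ for all $i$ have codimension $mc$. By Lemma 2.1, $\sum f_iS_d=S_{2d}$ for general $f_i$. This space is the image of the differential of $(f_i)\mapsto\sum f_i^2$, so that map is dominant. ∎

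**Remark 4.8.** The generic rank is at least $s_{2d}/s_d$, and the factor in Theorem 4.7 is less than $2$. By comparison, [BC, Theorem 1.1] gives the upper bound $s_{2d}/s_d+s_d$, and [FOS] gives $2^{n-1}$. The latter is sharp when $d$ is very large compared to $n$.

### 4.4. The critical degree

For a single row, the hypothesis of Theorem 4.1 on the target forces $e<d$. The obstacle at $e=d$ comes from functionals of small corank.

To obtain the exact rank for $r$ forms of degree $d$, one would need the functionals of corank $m\ge r$ that dominate the space of $r$-tuples to have codimension about $rm-\binom r2$. For small $m$, no bound on $\dim A^2$ valid for all $m$-dimensional $A$ can supply this, since spaces of binary forms can have $\dim A^2=2m-1$. A proof in degree $2d$ along these lines must use that the kernel contains $r$ general forms. With enough rows, the right kernel is automatically large, and for this reason Theorem 4.1 is not restricted in degree.
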